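\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Card}{Card}

\title{Exchangeable partition processes and open subsets of the cube:\\
A paintbox without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
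\maketitle

\begin{abstract}
Foutel-Rodier, Lambert and Schertzer showed that an exchangeable coalescent
is obtained by throwing i.i.d.\ uniform points on $(0,1)$ and grouping them
according to the components of a random increasing family of open sets.
We remove the monotonicity assumption. Every exchangeable c\`adl\`ag process
of partitions of $\N$, Markovian or not, is obtained in the same way from a
random c\`adl\`ag family of open subsets of $(0,1)^3$, with sample points
that never move. The family is monotone where the process is, and its law is
unique up to paintbox-equivalence.

Dimension three is optimal. We characterize the processes that can be
represented in $(0,1)$. A simple fragmentation-coalescence process cannot be
represented in $(0,1)^2$, although every process can once the sample points
are kept out of a set of arbitrarily small area.

Finally we drop path regularity. For an arbitrary index set, we give a
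necessary and sufficient condition for a family of random partitions to be
the paintbox of a deterministic family of open sets. We also find the exact
moduli of continuity in probability that force a representation.
\end{abstract}

\noindent\emph{MSC:} 60G09, 60C05, 60D05.\quad
\emph{Keywords:} paintbox, combs, exchangeable partitions,
fragmentation-coalescence, random open sets.

\section{Introduction}

\subsection{Exchangeable partition processes}

This paper concerns the paintbox representation of random partitions that
evolve in time. Let $\cP$ be the set of partitions of $\N=\{1,2,\dots\}$,
with the compact topology generated by the restrictions to the sets
$[n]=\{1,\dots,n\}$. We write $i\sim_\pi j$ when $i$ and $j$ share a block of
$\pi$, and $\pi\le\pi'$ when $\pi$ is finer than $\pi'$. Meet and join for
this order are denoted by $\wedge$ and $\vee$. A family $(\Pi_t)_{t\in T}$ of
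random partitions is \emph{exchangeable} if its finite-dimensional
distributions are unchanged when one finite permutation of $\N$ is applied to
all its members. We abbreviate $\sim_{\Pi_t}$ to $\sim_t$, and we set
$\gamma(t)=\one_{\{1\sim_t2\}}$.

\begin{definition}
An \emph{exchangeable partition process} is an exchangeable family
$\Pi=(\Pi_t)_{t\ge0}$ with c\`adl\`ag paths. If the paths are also
non-decreasing, $\Pi$ is an \emph{exchangeable coalescent}.
\end{definition}

No Markov property is assumed, and blocks may both merge and split. Standard
examples that are not monotone include the fragmentation-coalescence
processes of \citet{Ber04} and the cut-and-paste processes of \citet{Cra14}.

\subsection{Combs and mosaics}

Let $\cO_d$ be the set of open subsets of $(0,1)^d$, and let $d_H(O,O')$ be
the Hausdorff distance between the complements of $O$ and $O'$ in $[0,1]^d$.
A \emph{random open set} is a Borel random element of $(\cO_d,d_H)$. For
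$O\in\cO_d$, let $R(O)$ be the set of pairs of points that lie in a common
connected component of $O$. A sequence $x=(x_i)_{i\ge1}$ of points then
defines a partition $\Phi(O,x)$ by
\[
 i\sim_{\Phi(O,x)}j\iff i=j\ \text{ or }\ (x_i,x_j)\in R(O).
\]
The map $\Phi$ is measurable, since $\{(O,y,z):(y,z)\in R(O)\}$ is open.

\begin{definition}\label{def:paintbox}
A family $(\Pi_t)_{t\in T}$ is a \emph{paintbox in dimension $d$} if it has
the finite-dimensional distributions of $(\Phi(O_t,X))_{t\in T}$, where
$(O_t)_{t\in T}$ is a family of random open subsets of $(0,1)^d$ and $X$ is
an independent i.i.d.\ sequence of uniform points of $(0,1)^d$.
\end{definition}

The same points serve for every $t$. Replacing $O_t$ by $O_t\times(0,1)$
shows that a paintbox in dimension $d$ is also one in dimension $d+1$.

\paragraph{Combs.}
By the theorem of \citet{Kin78}, a single exchangeable partition is a
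paintbox in dimension one. \citet*{FLS} call a non-decreasing c\`adl\`ag map
from $\R_+$ to $\cO_1$ a \emph{nested interval-partition}, or a \emph{comb}.
Their main theorem says that every exchangeable coalescent is the paintbox of
a random comb, and that the law of the comb is unique once combs with the
same paintbox are identified.

This statement cannot hold on the line without monotonicity. Indeed, let
$O_t$ be the square $(0,1)^2$ cut along its vertical midline for $t<1$, and
along its horizontal midline for $t\ge1$. Four points in distinct quadrants
form four different blocks of size two, while four points on a line form only
three pairs of neighbours.

\paragraph{Mosaics.}
We therefore replace combs by the following objects.

\begin{definition}
A \emph{mosaic} in dimension $d$ is a map $t\mapsto O_t$ from $\R_+$ to
$\cO_d$ which is c\`adl\`ag for $d_H$, and for which
$t\mapsto\one_{R(O_t)}$ is c\`adl\`ag in $L^1((0,1)^{2d})$.
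\end{definition}

For $d=1$ the second condition follows from the first: if $O^n\to O$, then
$\one_{R(O^n)}(y,z)\to\one_{R(O)}(y,z)$ whenever $y\ne z$ and neither point
is an endpoint of a component of $O$. Thus combs are exactly the
non-decreasing mosaics in dimension one.

\subsection{Mosaic representation of exchangeable partition processes}

A \emph{cylinder event} is an event that depends on the restrictions to some
$[n]$ at finitely many times. For a deterministic family $O$ of open sets,
let $\rho_O(B)$ be the probability that its paintbox belongs to the cylinder
event $B$. As in \citet{FLS}, we call $O$ and $O'$
\emph{paintbox-equivalent} if $\rho_O=\rho_{O'}$. Let $\fM_d$ be the set of
equivalence classes of mosaics in dimension $d$, with the $\sigma$-field
generated by the maps $O\mapsto\rho_O(B)$. Here is our main result.

\begin{theorem}\label{th:main}
Let $\Pi$ be an exchangeable partition process. On an extension of the
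probability space there are a random mosaic $(O_t)_{t\ge0}$ in dimension
three, and an independent i.i.d.\ sequence $X$ of uniform points of
$(0,1)^3$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For every $t\ge0$, $\Phi(O_t,X)=\Pi_t$ a.s.
\item[\rm(ii)] Almost surely,
$\Pi_{t-}\wedge\Pi_t\le\Phi(O_t,X)\le\Pi_t$ for all $t>0$.
\item[\rm(iii)] Almost surely, $O$ is non-decreasing (resp.\ non-increasing)
on every interval $[a,b)$, $b\le\infty$, on which $\Pi$ is.
\end{enumerate}
Moreover, there is exactly one probability measure $\nu$ on $\fM_3$ such
that, for all cylinder events $B$,
\[
 \PP(\Pi\in B)=\int_{\fM_3}\rho_O(B)\,\nu(\mathrm dO).
\]
\end{theorem}

By (ii), the paintbox can misplace a given pair only at the isolated times at
which that pair merges. The same exception occurs for combs: the paintbox of
$O_t=(0,\min(t,1))$ is left-continuous.

The proof combines two facts. First, $\Pi$ is a join of countably many
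coalescents, each of which has its own comb. Second, there is an explicit
measure-preserving map from the cube to the unit interval under which the
preimage of every open set is, up to a fixed null set, open and connected.
This map lets us place all these combs in one cube.

\begin{remark}
Earlier geometric representations concern blocks that are nested or can be
linearly ordered. Besides \citet{FLS}, see \citet{Gne97} for compositions,
\citet{Bertoin02} for fragmentations, \citet{Guf18} for coalescent trees,
\citet{FHP18} for hierarchies and \citet{Ger20} for interval hypergraphs.
The general theory of exchangeable arrays \citep{Ald85,Kal05} applies to
$\Pi$, but it only provides measurable cells. Proposition~\ref{prop:modulus}
below shows that measurable cells cannot always be replaced by open ones.
The fact that arbitrarily many regions of $\R^3$ can be pairwise adjacent is
classical \citep{Tie05}. For finitely many connectedness constraints, the
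contrast between the plane and space is studied by \citet{KNPZ13}.
\end{remark}

\subsection{Dimensions one and two}

\paragraph{The line.}
A partition is \emph{convex} for a total order if each of its blocks is an
interval. We call a family of random partitions \emph{linear} if, almost
surely, for every $n$ there is a total order on $[n]$ for which the
restrictions to $[n]$ of all its members are convex.

\begin{theorem}\label{th:line}
For an exchangeable partition process $\Pi$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Pi$ is linear.
\item[\rm(b)] $\Pi$ is a paintbox in dimension one.
\item[\rm(c)] All the conclusions of Theorem~\ref{th:main} hold in dimension
one.
\end{enumerate}
\end{theorem}

A monotone family is linear. Indeed, the traces on $[n]$ of its blocks are
pairwise nested or disjoint, so one can list the maximal ones one after
another and order each of them recursively. By (iii), Theorem~\ref{th:line}
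therefore contains the comb representation of exchangeable coalescents.

\begin{remark}
Theorem~\ref{th:line} is a time-indexed counterpart of the theorem of
\citet{Ger20}, which represents an unindexed collection of sets. The method
of adding an exchangeable order and reading uniform variables from it comes
from \citet{Gne97}, \citet{Ger20} and \citet{FLS}.
\end{remark}

\paragraph{The plane.}
Consider the Markov process that starts from a single block, in which each
pair of blocks merges at rate one, and each block splits in two at rate one
according to independent fair coin tosses of its elements. We call it the
\emph{split-merge process}. It is one of the simplest processes in the class
of \citet{Ber04}.

\begin{theorem}\label{th:plane}
\begin{enumerate}
\item[\rm(a)] The split-merge process is not a paintbox in dimension two.
\item[\rm(b)] For each $\varepsilon\in(0,1)$ there is a compact set
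$K\subset(0,1)^2$ of area $1-\varepsilon$ with the following property. For
every exchangeable partition process, one can find random open subsets
$(O_t)_{t\ge0}$ of $(0,1)^2$, and an independent i.i.d.\ sequence $X$ of
uniform points of $K$, that satisfy {\rm(i)} and {\rm(ii)} of
Theorem~\ref{th:main}.
\end{enumerate}
\end{theorem}

Part (a) shows that the dimension in Theorem~\ref{th:main} is optimal, even
if no regularity is required of $t\mapsto O_t$. If the sampling measure may
be chosen freely, the optimal dimension is two, by (b) and the example of the
four quadrants.

\begin{remark}
We do not characterize the paintboxes in dimension two. Part (b) shows that,
unlike on the line, no list of forbidden finite patterns can do so: sampling
from the whole square instead of $K$ changes the law of the restriction to
$[n]$ by at most $n\varepsilon$ in total variation. The obstruction behind
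(a) is the subdivided complete graph on five vertices, which is not an
intersection graph of plane curves \citep{Sin66,EET76}. Plane drawings of two
partitions of a finite set are studied by \citet{AHN14}.
\end{remark}

\subsection{Families without path regularity}

Now let $T$ be any set. A family $(\Pi_t)_{t\in T}$ is \emph{dissociated} if
its restrictions to disjoint finite subsets of $\N$ are independent. We call
it \emph{countably generated} if there are events $E_m$ and deterministic
sets $T_m\subseteq T$, $m\ge1$, such that for every $t\in T$,
\begin{equation}\label{eq:generated}
 \{1\sim_t2\}=\bigcup_{m:\,t\in T_m}E_m\quad\text{up to a null event.}
\end{equation}
This condition involves only two individuals.

\begin{theorem}\label{th:general}
Let $(\Pi_t)_{t\in T}$ be an exchangeable family.
\begin{enumerate}
\item[\rm(a)] If it is countably generated, it is a paintbox in dimension
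three.
\item[\rm(b)] It is the paintbox of a deterministic family of open sets in
some dimension if and only if it is dissociated and countably generated. In
that case the dimension can be taken to be three.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $T$ is a separable metric space and that $\gamma$ is a.s.\
continuous at each fixed point. Then \eqref{eq:generated} holds: let $(T_m)$
be a countable base, let $D$ be countable and dense, and put
$E_m=\{\gamma=1\text{ on }T_m\cap D\}$. For example, the coalescent with
recombination of \citet{Hud83}, indexed by both time and position on the
genome, is a paintbox in dimension three.
\end{remark}

Continuity in probability is not enough, and the threshold can be located
exactly.

\begin{proposition}\label{prop:modulus}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be non-decreasing, and consider the
exchangeable families $(\Pi_t)_{t\ge0}$ such that
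$\PP(\gamma(s)\ne\gamma(t))\le\omega(|t-s|)$ for $s\ne t$.
If $\liminf_{h\downarrow0}\omega(h)/h<\infty$, all of them are paintboxes in
dimension three. Otherwise one of them, which is stationary and dissociated,
is not a paintbox in any dimension.
\end{proposition}

\subsection{Outline}

Section~\ref{S:line} deals with exchangeable orders and proves
Theorem~\ref{th:line}. Section~\ref{S:cube} contains the three-dimensional
construction and the proof of Theorem~\ref{th:main}. The plane is treated in
Section~\ref{S:plane}, and families without regularity in
Section~\ref{S:general}.

\section{Exchangeable orders and combs}\label{S:line}

In this section we turn linear families into open subsets of $(0,1)$. Since
Section~\ref{S:cube} uses countably many orders at once, we construct them
jointly.

\subsection{Ordering the individuals}

\begin{lemma}\label{lem:orders}
Let $\Gamma=(\Gamma_s)_{s\in S}$ be an exchangeable family with $S$
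countable, and let $S_1,S_2,\dots$ be subsets of $S$ such that each
$(\Gamma_s)_{s\in S_m}$ is linear. On an extension of the probability space
there are total orders $\prec_m$ on $\N$ such that
$Z=(\Gamma,(\prec_m)_{m\ge1})$ is exchangeable and, a.s., $\Gamma_s$ is
convex for $\prec_m$ whenever $s\in S_m$.
\end{lemma}

\begin{proof}
Fix $n$. Given $\Gamma$, choose independently for each $m$ a uniform order
among the orders on $[n]$ that make the restrictions of all $\Gamma_s$,
$s\in S_m$, convex. Extend it to $\N$ by placing $n+1,n+2,\dots$ after $[n]$,
in increasing order. The joint law $Q_n$ of $\Gamma$ and these orders is
invariant under permutations of $[n]$.

The laws $Q_n$ live on a compact metrizable space, on which finite
permutations act by homeomorphisms. A subsequential weak limit is thus
exchangeable, and its first marginal is the law of $\Gamma$. For $s\in S_m$,
the limit gives no mass to the clopen set
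\[
 \{i\prec_m j\prec_m k,\ i\sim_{\Gamma_s}k,\ i\not\sim_{\Gamma_s}j\},
\]
because $Q_n$ gives it none once $n\ge\max(i,j,k)$. It remains to draw the
orders from their conditional law given $\Gamma$ under this limit.
\end{proof}

Whenever this lemma is applied, $\cE$ denotes the $\sigma$-field of events
$\{Z\in B\}$ with $B$ Borel and invariant under finite permutations. A
measurable function of $Z$ is \emph{equivariant} if relabelling $Z$ relabels
it in the same way. A c\`adl\`ag process is regarded as a function of its
values at rational times. We use de Finetti's theorem in the following form.

\begin{lemma}\label{lem:finetti}
Let $\xi=(\xi_i)_{i\ge1}$ be an equivariant sequence of real random
variables. Given $\cE$, it is i.i.d., and its common law is the a.s.\ limit
$\mu$ of its empirical measures.
\end{lemma}

\begin{proof}
The measure $\mu$ is $\cE$-measurable. If $E\in\cE$ has positive probability,
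then $\xi$ is exchangeable under $\PP(\,\cdot\mid E)$. De Finetti's theorem
gives $\PP(\xi\in\cdot\mid E)=\E[\mu^{\otimes\N}\mid E]$.
\end{proof}

Let $\prec$ be one of the orders in $Z$. Its restriction to each $[n]$ is
uniform, so it has the law of the order induced by i.i.d.\ uniform variables.
Hence its \emph{ranks}
\[
 V_i=\lim_{n\to\infty}\frac1n\Card\{j\le n:j\prec i\}
\]
exist a.s., are i.i.d.\ uniform on $(0,1)$, and induce $\prec$. By
Lemma~\ref{lem:finetti}, the sequence $V$ is independent of $\cE$.

\subsection{From convex partitions to open sets}

Let $v=(v_i)$ be a dense sequence of distinct points of $(0,1)$. If $\pi$ is
convex for the order induced by $v$, set
\[
 I(\pi,v)=\bigcup_{i\sim_\pi j,\ v_i<v_j}(v_i,v_j).
\]

\begin{lemma}\label{lem:interval}
We have $\Phi(I(\pi,v),v)\le\pi$, with equality if no $v_i$ is an endpoint of
a component of $I(\pi,v)$. On the closed set of convex partitions, the map
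$\pi\mapsto I(\pi,v)$ is non-decreasing and continuous for $d_H$.
\end{lemma}

\begin{proof}
The set $I(\pi,v)$ is the union of the intervals
$H_B=(\inf_{i\in B}v_i,\sup_{i\in B}v_i)$ over the blocks $B$ that are not
singletons. By convexity, $v_k\in H_B$ implies $k\in B$. As $v$ is dense,
these intervals are disjoint, so they are the components of $I(\pi,v)$. For
$i\in B$, the point $v_i$ either lies in $H_B$ or is one of its endpoints.
This proves the first statement. Monotonicity is clear.

Given $\delta>0$, choose $n$ such that every open subinterval of $(0,1)$ of
length $\delta$ contains one of $v_1,\dots,v_n$. Let $\pi$ and $\pi'$ be
convex and agree on $[n]$, and let $y\in[\delta,1-\delta]\setminus I(\pi,v)$.
Pick $i,j\le n$ with $y-\delta<v_i<y<v_j<y+\delta$. Then
$i\not\sim_\pi j$, so $i\not\sim_{\pi'}j$, and $[v_i,v_j]$ contains a point
outside $I(\pi',v)$. Points outside $[\delta,1-\delta]$ are within $\delta$
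of $\{0,1\}$. By symmetry, $d_H(I(\pi,v),I(\pi',v))\le\delta$.
\end{proof}

Suppose that $\Delta$ is an equivariant random partition which is convex for
an order in $Z$ with ranks $V$. Relabelling does not change $I(\Delta,V)$, so
this set is $\cE$-measurable and hence independent of $V$. Its components
have countably many endpoints, which $V$ avoids a.s. Therefore
\begin{equation}\label{eq:exact}
 \Phi(I(\Delta,V),V)=\Delta\quad\text{a.s.}
\end{equation}

\subsection{Uniqueness, proof of Theorem~\ref{th:line}}

\begin{lemma}\label{lem:unique}
For any $d$, at most one probability measure $\nu$ on $\fM_d$ satisfies
$\PP(\Pi\in B)=\int\rho_O(B)\,\nu(\mathrm dO)$ for all cylinder events $B$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_m$ be cylinder events that depend only on $[n]$. Let $B$ be
the event that, for each $k\le m$, the restriction to
$\{(k-1)n+1,\dots,kn\}$, shifted to $[n]$, satisfies $B_k$. Since the sample
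points are i.i.d.,
\begin{equation}\label{eq:product}
 \rho_O(B)=\rho_O(B_1)\cdots\rho_O(B_m).
\end{equation}
Thus the law of $\Pi$ determines all mixed moments under $\nu$ of the bounded
variables $\rho_O(B_k)$. These variables generate the $\sigma$-field of
$\fM_d$.
\end{proof}

For $0\le p\le q$ we write, here and in the next section,
\begin{equation}\label{eq:meet}
 \Pi^q_p=\bigwedge_{s\in[p,q]}\Pi_s .
\end{equation}
If $i\sim j$ in $\Pi_{t-}\wedge\Pi_t$, then $i\sim j$ in $\Pi^q_p$ for some
rationals $p<t<q$.

\begin{proof}[Proof of Theorem~\ref{th:line}]
Clearly (c) implies (b). In dimension one, all the partitions $\Phi(O_t,X)$
are convex for the order induced by $X$. So (b) implies that $\Pi$ is linear
along rational times. Every value taken by the restriction of $\Pi$ to $[n]$
is taken at a rational time, and (a) follows.

Assume (a). Lemma~\ref{lem:orders}, applied to the rational times, gives an
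order with ranks $V$. By right-continuity, every $\Pi_t$ is convex for it.
Put $O_t=I(\Pi_t,V)$ and $X=V$. By Lemma~\ref{lem:interval}, $O$ is a mosaic
that satisfies (iii) and the upper bound in (ii). It is $\cE$-measurable,
hence independent of $X$. Property (i) is \eqref{eq:exact} with
$\Delta=\Pi_t$. Taking $\Delta=\Pi^q_p$ instead, we get that a.s., for all
rationals $p<q$ and all $t\in[p,q]$,
\[
 \Pi^q_p=\Phi(I(\Pi^q_p,V),V)\le\Phi(O_t,V).
\]
This gives the lower bound in (ii). Finally, the law of the class of $O$ is a
suitable $\nu$, and it is unique by Lemma~\ref{lem:unique}.
\end{proof}

\section{Mosaics in the cube}\label{S:cube}

We first construct the map from the cube to the interval announced in the
introduction. We then use it to realize countably many exchangeable subsets
of $\N$ as connected open sets. The mosaic is obtained by switching these
sets on and off.

\subsection{A self-similar colouring}

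A point of $(0,1)^3$ is \emph{generic} if none of its coordinates is a dyadic
rational. The empty set counts as connected.

\begin{lemma}\label{lem:colouring}
There are Borel maps $\varphi\colon(0,1)^3\to[0,1]$ and
$\cO_1\ni W\mapsto\widehat W\in\cO_3$ such that $\varphi$ sends Lebesgue
measure to Lebesgue measure, each $\widehat W$ is connected, and for all $W$
and all generic $x$,
\[
 x\in\widehat W\iff\varphi(x)\in W.
\]
\end{lemma}

\begin{proof}
\emph{The pattern.}
Give a point of the grid $\{0,1,2,3\}^3$ colour $1$ if at least two of its
coordinates are at least $2$, and colour $0$ otherwise. Then reverse the
colour of six points: the cyclic shifts of $(0,1,2)$ and of $(3,1,2)$. The
resulting colouring $\chi$ is invariant under cyclic shifts of the
coordinates, and has three properties.
\begin{enumerate}
\item[(1)] \emph{Each colour has $32$ points.} This holds before the
reversal, which changes three points of each colour.
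\item[(2)] \emph{Each colour class is connected for nearest-neighbour
adjacency.} Before the reversal, a class consists of one $2\times2\times2$
octant and the three octants adjacent to it. Each of these three loses one
point, which leaves the class connected. The point $(3,1,2)$, now of colour
$0$, is adjacent to the unchanged point $(3,1,1)$ of colour $0$. The point
$(0,1,2)$, now of colour $1$, is adjacent to the unchanged point $(0,2,2)$ of
colour $1$. The other four points follow by symmetry.
\item[(3)] \emph{In each coordinate direction, all four ordered pairs of
colours occur at the two ends of a line of the grid.} Indeed, for
$(y,z)=(0,0),(3,3),(0,3),(1,2)$, the pair $(\chi(3,y,z),\chi(0,y,z))$ equals
$(0,0),(1,1),(1,0),(0,1)$ respectively.
\end{enumerate}

\emph{Iteration.}
Cut $[0,1]^3$ into closed cubes of side $4^{-n}$, the cubes of level $n$.
Base-four digits give each of them an address $(z_1,\dots,z_n)$ with
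$z_k\in\{0,1,2,3\}^3$. Its \emph{word} is $\chi(z_1)\cdots\chi(z_n)$. Two
cubes of the same level are adjacent if they share a face. We claim that, at
each level, the cubes with a given word form a connected set for adjacency,
and any two distinct words are carried by two adjacent cubes.

This is trivial at level $0$. Assume it at level $n$, and let $v,w$ be words
of length $n$ and $a,b$ be colours. By (2), the children of colour $a$ of one
cube form a connected set. By (3), two adjacent cubes have adjacent children
of any two prescribed colours. Hence the cubes with word $wa$ form a
connected set, and for $v\ne w$ the words $va$ and $wb$ are carried by
adjacent cubes. The words $w0$ and $w1$ are carried by adjacent children of
any cube with word $w$. The claim follows.

Consequently, the union of all cubes of level $n$ whose words lie in a given
set has connected interior. Indeed, the open cubes and the relatively open
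faces between them form a connected dense subset of this interior.

\emph{The maps.}
For generic $x$ with digits $(z_n)_{n\ge1}$, put
\[
 \varphi(x)=\sum_{n\ge1}2^{-n}\chi(z_n),
\]
and put $\varphi=0$ elsewhere. By (1), the colours $\chi(z_n)$ of a uniform
point are independent fair bits, so $\varphi$ preserves Lebesgue measure.
For a word $w$ of length $n$, let $D_w$ be the closed interval of length
$2^{-n}$ with left endpoint $\sum_k2^{-k}w_k$. Let $\widehat W_n$ be the
interior of the union of the cubes of level $n$ whose word $w$ satisfies
$D_w\subseteq W$. These sets are connected, increase with $n$, and are Borel
functions of $W$. So $\widehat W=\bigcup_n\widehat W_n$ is connected and
Borel in $W$.

A generic $x$ lies in exactly one cube of each level, and in its interior.
The corresponding intervals $D_w$ decrease to $\{\varphi(x)\}$. One of them
is contained in the open set $W$ if and only if $\varphi(x)\in W$.
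\end{proof}

\subsection{Exchangeable sets as connected open sets}

\begin{lemma}\label{lem:sets}
Let $Z$ be as in Lemma~\ref{lem:orders}, and let $(A_k)_{k\ge1}$ be
equivariant random subsets of $\N$ that a.s.\ separate the integers.
\begin{enumerate}
\item[\rm(a)] There are $\cE$-measurable random open sets
$W_k\subseteq(0,1)$, and an i.i.d.\ uniform sequence $U$ independent of
$\cE$, such that a.s.\ $A_k=\{i:U_i\in W_k\}$ for all $k$.
\item[\rm(b)] There are $\cE$-measurable connected random open sets
$G_k\subseteq(0,1)^3$ and, on an extension, an i.i.d.\ uniform sequence $X$
in $(0,1)^3$ independent of $\cE$, such that a.s.\
$A_k=\{i:X_i\in G_k\}$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode the sets containing $i$ by the point
$Y_i=\sum_k2\cdot3^{-k}\one_{\{i\in A_k\}}$ of the Cantor set. By
Lemma~\ref{lem:finetti}, given $\cE$ the $Y_i$ are i.i.d.\ with some
distribution function $F$. They are a.s.\ distinct, so $F$ is continuous.
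Thus the variables $U_i=F(Y_i)$ are i.i.d.\ uniform given $\cE$.

For each $k$ there are finitely many deterministic intervals $[\alpha,\beta]$
such that $i\in A_k$ if and only if $Y_i$ lies in one of them. Let $W_k$ be
the union of the corresponding intervals $(F(\alpha),F(\beta))$. Almost
surely no $U_i$ equals any of the countably many $\cE$-measurable numbers
$F(\alpha)$, $F(\beta)$. On this event, $Y_i\in[\alpha,\beta]$ is equivalent
to $U_i\in(F(\alpha),F(\beta))$, which proves (a).

Let $\kappa(u,\cdot)$ be the conditional law of a uniform point of the cube
given that its image under $\varphi$ is $u$. Given $Z$, draw the $X_i$
independently with laws $\kappa(U_i,\cdot)$. Given $\cE$, they are i.i.d.\
uniform. They are a.s.\ generic and satisfy $\varphi(X_i)=U_i$. By
Lemma~\ref{lem:colouring} we can take $G_k=\widehat{W_k}$.
\end{proof}

\subsection{Unions of open sets}

The partition \emph{generated} by a collection of subsets of $\N$ is the
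finest partition in which each of them lies inside a block.

\begin{lemma}\label{lem:join}
If $x$ is dense in $(0,1)^d$ and $(H_m)$ is a family in $\cO_d$, then
$\Phi(\bigcup_mH_m,x)=\bigvee_m\Phi(H_m,x)$. If the $H_m$ are connected, this
is the partition generated by the sets $\{i:x_i\in H_m\}$.
\end{lemma}

\begin{proof}
The left-hand side is coarser than each $\Phi(H_m,x)$. Conversely, two points
in one component of the union are linked by a finite chain of components of
the $H_m$ in which consecutive members intersect. Each intersection is open
and non-empty, so it contains a point of $x$.
\end{proof}

A union need not depend continuously, for $d_H$, on the set of its terms.
Removing isolated points repairs this. Subsets of $\N$ carry the product
topology of $\{0,1\}^\N$.

\begin{lemma}\label{lem:pins}
Let $(H_l)_{l\ge1}$ be a sequence in $\cO_3$, and put
$H(N)=\bigcup_{l\in N}H_l$ for $N\subseteq\N$. There is a continuous
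non-decreasing map $N\mapsto O(N)\in\cO_3$ such that
$\Phi(O(N),x)=\Phi(H(N),x)$ for all sequences $x$ of generic points. The set
$O(N)$ is a Borel function of $((H_l),N)$.
\end{lemma}

\begin{proof}
Call a closed dyadic subcube of $[0,1]^3$ of side $2^{-n}$ \emph{safe} if it
is contained in $H_l$ for some $l\in N\cap[n]$. Dyadic subcubes of a safe
cube are safe. Let $O(N)$ be $H(N)$ with the centres of all unsafe cubes
removed. This set increases with $N$.

Every point of $H(N)$ has a neighbourhood that meets only finitely many
unsafe cubes. So the removed points form a locally finite subset of $H(N)$.
Hence $O(N)$ is open and no component has been disconnected. The removed
points are not generic, which gives the identity for $\Phi$.

Let $P_n$ be the finite set of centres of unsafe cubes of side at least
$2^{-n}$. It depends on $N$ only through $N\cap[n]$, and it lies in
$[0,1]^3\setminus O(N)$. Any other point of this complement is either outside
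$H(N)$ or the centre of a smaller unsafe cube. In both cases it lies in an
unsafe cube of side $2^{-n}$. So $P_n$ is within Hausdorff distance $2^{-n}$
of $[0,1]^3\setminus O(N)$, uniformly in $N$. Continuity and measurability
follow.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{SS:proofMain}

\begin{proof}
\emph{Step 1: countably many combs.}
Fix a rational $q>0$. The process $(\Pi^q_t)_{t\in[0,q]}$ defined in
\eqref{eq:meet} is non-decreasing, hence linear. It is right-continuous,
because a pair that is together on $(t,q]$ is together at time $t$. Apply
Lemma~\ref{lem:orders} to the family of all $\Pi_t$ and $\Pi^q_t$ with $t$
and $q$ rational. We obtain, for each $q$, an order for which every $\Pi^q_t$
is convex. Let $V^q$ be its ranks, and put $I^q_t=I(\Pi^q_t,V^q)$. The map
$t\mapsto I^q_t$ is right-continuous and $\cE$-measurable.

Let $(A_k)_{k\ge1}$ be a fixed enumeration of the sets $\{i:a<V^q_i<b\}$,
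where $q>0$ and $0\le a<b\le1$ are rational. They are equivariant and
separate the integers. Let $(G_k)$ and $X$ be given by
Lemma~\ref{lem:sets}(b), and set
\[
 S_k=\{t\ge0:A_k\text{ lies inside a block of }\Pi_t\}.
\]

\emph{Step 2: the mosaic.}
By right-continuity, $S_k$ is closed under decreasing limits. For a rational
$r\ge0$, let $J_{k,r}$ be the union of all intervals $[u,v)$, $v\le\infty$,
such that $r\in[u,v)\subseteq S_k$. Then $J_{k,r}$ is either empty or the
largest such interval. An interval $[u,v)$ lies in $S_k$ as soon as its
rational points do, so the endpoints of $J_{k,r}$ are measurable. They are
unchanged by relabelling, hence $\cE$-measurable.

Enumerate the pairs $(k,r)$ as $(k(l),r(l))_{l\ge1}$, and write
$J_l=J_{k(l),r(l)}$. Apply Lemma~\ref{lem:pins} with $H_l=G_{k(l)}$, and
define
\[
 N_t=\{l:t\in J_l\},\qquad O_t=O(N_t).
\]
The process $O$ is $\cE$-measurable, hence independent of $X$. It is
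c\`adl\`ag for $d_H$, because $t\mapsto N_t$ is c\`adl\`ag.

Suppose that $\Pi$ is non-decreasing on $[a,b)$ and that
$t\in J_l\cap[a,b)$. Then $[t,b)\subseteq S_{k(l)}$, and so
$[t,b)\subseteq J_l$ by maximality. If instead $\Pi$ is non-increasing on
$[a,b)$, we get $[a,t]\subseteq J_l$ in the same way. Thus $N_t$, and with it
$O_t$, is monotone on $[a,b)$ in the same direction as $\Pi$. This proves
(iii).

\emph{Step 3: the paintbox.}
Almost surely $X$ is dense and consists of generic points. By
Lemmas~\ref{lem:join} and~\ref{lem:pins}, for all $t$ the partition
$\Phi(O_t,X)$ is then generated by the sets $A_{k(l)}$, $l\in N_t$. Each of
them lies inside a block of $\Pi_t$, so $\Phi(O_t,X)\le\Pi_t$.

For the other inequality we claim that a.s., for all rational $q$ and all
real $p\in[0,q)$,
\begin{equation}\label{eq:lower}
 \Phi(I^q_p,V^q)\le\Phi(O_t,X)\qquad\text{for all }t\in[p,q).
\end{equation}
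Indeed, let $V^q_i$ and $V^q_j$ lie in one component of $I^q_p$. They lie in
an open subinterval of it with rational endpoints. The corresponding set
$A_k$ contains $i$ and $j$, and lies inside a block of $\Pi^q_p$ by
Lemma~\ref{lem:interval}. Hence $[p,q)\subseteq J_{k,r}$ for any rational
$r\in[p,q)$, and \eqref{eq:lower} follows.

By \eqref{eq:exact}, the left-hand side of \eqref{eq:lower} a.s.\ equals
$\Pi^q_p$ for all rationals $p<q$. With the observation after
\eqref{eq:meet}, this proves (ii).

\emph{Step 4: fixed times and regularity in $L^1$.}
Let $\eta$ be the $\cE$-measurable variable that consists of all $G_k$, all
$J_l$, and all $I^q_p$ with $p$ rational. Let $\PP_\eta$ be a regular
conditional law of $(Z,X)$ given $\eta$. For almost every $\eta$, the
following hold under $\PP_\eta$: the paths $O$ and $I^q$ are deterministic,
$X$ and each $V^q$ are i.i.d.\ uniform, and the almost sure statements above
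are true.

Fix such an $\eta$, and then any real $t\ge0$. For each rational $q>t$, the
sequence $V^q$ avoids the endpoints of the components of $I^q_t$,
$\PP_\eta$-a.s. Lemma~\ref{lem:interval} and \eqref{eq:lower} with $p=t$ give
$\Pi^q_t\le\Phi(O_t,X)$. By right-continuity, a pair that is together in
$\Pi_t$ is together in $\Pi^q_t$ for some such $q$. Therefore
\[
 \PP_\eta\big(\Phi(O_t,X)=\Pi_t\big)=1\qquad\text{for every }t\ge0.
\]
Integrating over $\eta$ gives (i). We also obtain, for almost every $\eta$
and all $s,t\ge0$,
\[
 \big\|\one_{R(O_s)}-\one_{R(O_t)}\big\|_{L^1}
 =\E_\eta|\gamma(s)-\gamma(t)|.
\]
By dominated convergence the right-hand side tends to zero when
$s\downarrow t$, and when $s$ and $t$ both increase strictly to the same
time. Since $L^1$ is complete, $t\mapsto\one_{R(O_t)}$ is c\`adl\`ag, and $O$
is a.s.\ a mosaic.

By (i), the law of the class of $O$ is a suitable $\nu$. It is unique by
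Lemma~\ref{lem:unique}.
\end{proof}

\section{The planar case}\label{S:plane}

In the plane, corridors that connect the blocks at two different times may be
forced to cross. A dense sample detects the crossings, which gives
Theorem~\ref{th:plane}(a). A sample confined to a Cantor set does not, which
gives (b).

\subsection{An obstruction, proof of Theorem~\ref{th:plane}(a)}

We use the planar case of the van Kampen--Flores theorem
\citep[Section~5.1]{Mat03}: under any continuous map from the complete graph
$K_5$ to $\R^2$, two edges without a common vertex have intersecting images.

\begin{proof}
Call a pair $(\pi,\pi')$ of partitions \emph{tangled} if $\pi$ has distinct
infinite blocks $A_1,\dots,A_5$, and $\pi'$ has distinct infinite blocks
$B_{kl}$, $1\le k<l\le5$, such that $B_{kl}$ meets $A_m$ exactly when
$m\in\{k,l\}$. This is a Borel condition.

The number of blocks of the split-merge process is dominated by a Yule
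process, so there are finitely many jumps in bounded time, and all blocks are
infinite. With positive probability there are five blocks at time $1$, and
the jumps during $(1,2]$ are exactly the following. First, fifteen splits cut
each of the five blocks into four pieces. Then ten mergers pair off the
twenty pieces, with one merger for each pair of original blocks. On this
event $(\Pi_1,\Pi_2)$ is tangled.

It remains to show that $(\Phi(O,x),\Phi(O',x))$ is never tangled when
$O,O'\in\cO_2$ and $x$ is dense. Suppose it is, and let $\mathcal A_m$ and
$\mathcal B_{kl}$ be the components of $O$ and $O'$ that correspond to $A_m$
and $B_{kl}$. By density, $\mathcal B_{kl}$ meets $\mathcal A_m$ exactly when
$m\in\{k,l\}$. So the open sets
$\mathcal A_k\cup\mathcal B_{kl}\cup\mathcal A_l$ are connected, and two of
them are disjoint when their pairs of indices are disjoint. Choose a point in
each $\mathcal A_m$, and join the $k$-th to the $l$-th by a path in
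$\mathcal A_k\cup\mathcal B_{kl}\cup\mathcal A_l$. This map from $K_5$ to the
plane contradicts the van Kampen--Flores theorem.
\end{proof}

\subsection{Sampling from a Cantor set, proof of Theorem~\ref{th:plane}(b)}

\begin{proof}
Start from the unit square. In the interior of each square of generation $n$,
place four disjoint closed squares of generation $n+1$. Take all squares of a
generation to be congruent, with total area decreasing to $1-\varepsilon$.
Let $K$ be the set of points covered by every generation. It has area
$1-\varepsilon$, and its uniform law has support $K$. The non-empty clopen
subsets of $K$ are the traces of non-empty finite unions of these squares.
Enumerate them as $(C_l)_{l\ge1}$.

A \emph{figure} is a finite union of disjoint closed polygonal discs in
$(0,1)^2$ whose boundaries avoid $K$. Given a figure $F$ and a non-empty
clopen set $C\subseteq K$, we build a larger figure $F*C$. The set
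$K\setminus F$ is compact. So for $n$ large, each square of generation $n$
that meets $K\setminus F$ is disjoint from $F$, and its trace on $K$ is
either contained in $C$ or disjoint from $C$. These squares and the discs of
$F$ are finitely many disjoint polygonal discs that cover $K$. The complement
in $(0,1)^2$ of such a collection is connected, so any two of its members can
be fused into one polygonal disc by a thin corridor that meets no other
member. Fuse successively all the members that meet $C$, and discard the
unused squares. Fix one result of this procedure and call it $F*C$.

For $N\subseteq\N$, put $F_0=\emptyset$, and put $F_l=F_{l-1}*C_l$ if
$l\in N$ and $F_l=F_{l-1}$ otherwise. Let $G(N)$ be the union of the
interiors of the $F_l$. It is a Borel function of $N$, since $F_l$ depends
only on $N\cap[l]$. By induction, two points of $K$ lie in the same disc of
$F_n$ if and only if they are linked by a chain of sets $C_l$,
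$l\in N\cap[n]$, in which consecutive members intersect. A path in $G(N)$ is
compact, so it lies in some $F_n$. Hence, for any sequence $x$ that is dense
in $K$, the partition $\Phi(G(N),x)$ is generated by the sets
$\{i:x_i\in C_l\}$, $l\in N$.

Now let $\Pi$ be an exchangeable partition process. Take $A_k$ and $S_k$ from
Section~\ref{SS:proofMain}, and $W_k$ and $U$ from Lemma~\ref{lem:sets}(a).
The map
\[
 \psi\colon K\to[0,1],\qquad
 \psi(y)=\frac{\Leb\{z\in K:z_1\le y_1\}}{1-\varepsilon},
\]
is continuous and sends the uniform law on $K$ to Lebesgue measure. As in the
proof of Lemma~\ref{lem:sets}(b), we find an i.i.d.\ uniform sequence $X$ in
$K$, independent of $\cE$, with $\psi(X_i)=U_i$. Define the $\cE$-measurable
sets
\[
 M_t=\{l:C_l\subseteq\psi^{-1}(W_k)\text{ for some $k$ with }t\in S_k\},
 \qquad O_t=G(M_t).
\]
Any two points of the relatively open set $\psi^{-1}(W_k)$ lie in a common
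clopen subset of it. So a.s., for all $t$, the partition $\Phi(O_t,X)$ is
generated by the sets $A_k$ with $t\in S_k$. This partition is finer than
$\Pi_t$, and coarser than the paintbox constructed in
Section~\ref{SS:proofMain}. It therefore satisfies (i) and (ii).
\end{proof}

\section{General families}\label{S:general}

This last section identifies the families of random partitions that arise
from deterministic open sets, and exhibits a family that arises from no open
sets, even random ones.

\subsection{Proof of Theorem~\ref{th:general}}

\begin{proof}
Assume \eqref{eq:generated}. For each $m$, choose a countable set
$D_m\subseteq T_m$ that minimizes $\PP(\gamma=1\text{ on }D_m)$. The union of
a minimizing sequence is such a set. Put
$\Gamma_m=\bigwedge_{t\in D_m}\Pi_t$. By \eqref{eq:generated} and minimality,
for each $t\in T_m$ we have, up to null events,
\[
 E_m\subseteq\{1\sim_{\Gamma_m}2\}\subseteq\{1\sim_t2\}.
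\]
So \eqref{eq:generated} remains true with $E_m=\{1\sim_{\Gamma_m}2\}$. In
particular, being countably generated depends only on the finite-dimensional
distributions. By exchangeability the same identity holds for every pair, and
hence, for each $t$,
\begin{equation}\label{eq:joinGamma}
 \Pi_t=\bigvee_{m:\,t\in T_m}\Gamma_m\quad\text{a.s.}
\end{equation}

(a) A single partition is linear. Lemma~\ref{lem:orders} gives orders, with
ranks $V^m$, such that $\Gamma_m$ is convex for the $m$-th one. Enumerate the
sets $\{i:a<V^m_i<b\}$, with $0\le a<b\le1$ rational, as $(A_k)$. Take
$(G_k)$ and $X$ from Lemma~\ref{lem:sets}(b). Let $H_m$ be the union of the
$G_k$ such that $A_k$ lies inside a block of $\Gamma_m$. The sequence
$H=(H_m)$ is $\cE$-measurable, hence independent of $X$.

By \eqref{eq:exact}, a.s.\ any two distinct integers in a block of $\Gamma_m$
belong to some $A_k$ contained in that block. Lemma~\ref{lem:join} then gives
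$\Phi(H_m,X)=\Gamma_m$. By the same lemma and \eqref{eq:joinGamma}, the sets
$O_t=\bigcup_{m:\,t\in T_m}H_m$ satisfy $\Phi(O_t,X)=\Pi_t$ a.s.

(b) Suppose in addition that $\Pi$ is dissociated. Then so is
$\Gamma=(\Gamma_m)$. For a cylinder event $B$, identity \eqref{eq:product}
gives
\[
 \E[\rho_H(B)^2]=\PP(\Gamma\in B)^2=\E[\rho_H(B)]^2 .
\]
There are countably many cylinder events for the index set $\N$. So there is
a deterministic value $h=(h_m)$ of $H$ whose paintbox has the law of
$\Gamma$. By Lemma~\ref{lem:join} and \eqref{eq:joinGamma}, $\Pi$ is the
paintbox of the deterministic sets $\bigcup_{m:\,t\in T_m}h_m$.

Conversely, the paintbox of a deterministic family $(O_t)$ in dimension $d$
is dissociated. Since each $R(O_t)$ is open, \eqref{eq:generated} holds with
the events $\{X_1\in b,\ X_2\in b'\}$ and the sets
$\{t:b\times b'\subseteq R(O_t)\}$, where $b$ and $b'$ range over the balls
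with rational centre and radius.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:modulus}}

\begin{proof}
Suppose that $\omega(h_n)\le Ch_n$ for a sequence $h_n\downarrow0$. Cutting
$[s,t]$ into pieces of length at most $h_n$ and letting $n\to\infty$ gives
$\PP(\gamma(s)\ne\gamma(t))\le C|t-s|$. By monotone convergence, the
variation of $\gamma$ along the dyadic times of any bounded interval has
finite mean. The same holds for every pair of integers. Right limits along
dyadic times thus define a c\`adl\`ag modification of $\Pi$, to which
Theorem~\ref{th:main} applies.

Suppose now that $\omega(h)/h\to\infty$ as $h\downarrow0$. For $k\ge1$,
choose $0<\ell_k\le2^{-k-1}$ such that $h\le2^{-k-2}\omega(h)$ for all
$h\le\ell_k$. As $\omega$ is non-decreasing,
$\min(\ell_k,h)\le2^{-k-2}\omega(h)$ for all $h>0$. Remove from the circle
$\R/\mathbb Z$ open arcs of lengths $\ell_k$ whose centres are dense. The
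remaining set $L$ is closed, has empty interior, and has measure at least
$1/2$.

Let $(\theta_i)$ be i.i.d.\ uniform on the circle. Let $\Pi_t$ consist of the
block $\{i:\theta_i+t\in L\}$ and of singletons. This family is exchangeable,
stationary and dissociated, and
\[
 \PP(\gamma(t)\ne\gamma(t+h))\le2\Leb\big(L\mathbin{\triangle}(L+h)\big)
 \le4\sum_{k\ge1}\min(\ell_k,h)\le\omega(h).
\]

Assume that $\Pi$ is the paintbox of random open sets $(O_t)$ in some
dimension. Each $O_t$ is a.s.\ non-empty. So the countably many sets
\[
 S_{b,c}=\{t\in(0,1):\PP(b\subseteq O_t)\ge c\},
\]
where $b$ is a closed ball with rational centre and positive rational radius
and $c>0$ is rational, cover $(0,1)$. By Baire's theorem, one of them is
dense in some interval $J$. Choose a deterministic sequence $(t_m)$ in this
$S_{b,c}$ whose empirical measures converge to the uniform law on $J$.

By Fatou's lemma, the upper density of $\{m:b\subseteq O_{t_m}\}$ has mean at
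least $c$. The set $\{i:X_i\in b\}$ a.s.\ has positive density. Thus, with
positive probability, the sequence $(\Phi(O_{t_m},X))_{m\ge1}$ has the
following property: there are sets $M,N\subseteq\N$ of positive upper density
such that $N$ lies inside a block of the $m$-th partition for all $m\in M$.
This property defines an analytic, hence universally measurable, subset of
$\cP^\N$. So it also holds with positive probability for
$(\Pi_{t_m})_{m\ge1}$.

On that event, $\theta_i+t_m\in L$ for all $i\in N$ and $m\in M$. The
sequence $(\theta_i)$ is a.s.\ equidistributed. By the portmanteau theorem,
the closures of $\{\theta_i:i\in N\}$ and of $\{t_m:m\in M\}$ both have
positive Lebesgue measure. Their sum is contained in the closed set $L$. By
Steinhaus's theorem, the sum of two sets of positive measure contains an arc.
This is impossible, because $L$ has empty interior.
\end{proof}

\end{document}
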